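\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Arbitrarily many stable circular currents of polariton condensates trapped in ring potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonresonantly pumped polariton condensate in a narrow ring-shaped potential well can have arbitrarily many coexisting stable circular currents. Stability is nonlinear and holds in the full two-dimensional Gross-Pitaevskii model with a dynamical reservoir. For a given radius, three explicit conditions decide which topological charges are stable, apart from borderline cases. One of them has no one-dimensional counterpart. If the gain is weighted towards the outer edge of the well, a current of any given charge is unstable in a sufficiently narrow ring, although the mirrored pump profile may stabilize it. For a suitable fixed cross section and fixed pump intensity, the number of stable currents grows linearly with the radius. We determine the slope exactly in the limit of narrow wells.
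\end{abstract}

\maketitle

\textit{Introduction} -- The topological charge of an optical vortex~\cite{swartzlander} is an integer that survives weak perturbations. A device that can hold any one of many charges is therefore a multilevel memory. The obstacle is that vortices of high charge tend to be unstable, and localized gain is one of the known remedies~\cite{lobanov}.

Exciton-polaritons in semiconductor microcavities combine gain, strong nonlinearity, and optical readout. They condense under nonresonant excitation~\cite{kasprzak}, and polariton fluids carry quantized vortices and persistent currents~\cite{lagoudakis,sanvitto}. Vortex multistability has been predicted for annular pumps~\cite{ma}. For a built-in ring-shaped well, Barkhausen, Schumacher, and Ma found in simulations that the charges $|m|=0,1,2$ are stable for the same parameters, whereas $|m|=3$ is not~\cite{barkhausen}. They noted that deeper or broader wells hold higher charges, and they also found oscillating and rotating states. Later simulations treated concentric and deformed rings~\cite{concentric,ouroboros}, and two-mode theories describe the competition of selected trap states~\cite{chestnov,saltykova}.

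The closest analytical work is that of Li \emph{et al.}~\cite{li} on optically induced annular traps. Assuming a flat radial profile, they reduced the problem to one dimension (1D) and derived a cubic dispersion relation. They found a critical charge that grows with the radius, in agreement with their two-dimensional (2D) simulations. Rigorous results include global solvability and the dynamics of homogeneous states in 1D~\cite{antonelli}, and the existence of ground states in a model without reservoir~\cite{hajaiej}. We know of no earlier proof that a trapped vortex is stable in the 2D model with reservoir.

In this paper, we give such a proof for arbitrarily many charges at once. The main difficulty is that the 1D reduction is not uniformly valid. The condensate clamps the gain to the loss, so that short azimuthal waves are almost undamped, and small changes of their radial profile decide whether they grow. We control these waves and find that they impose a new condition on the position of the pump. We also solve the dispersion relation with the radial structure of the reservoir retained.

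\textit{Model} -- We use the driven-dissipative Gross-Pitaevskii model of Refs.~\cite{wouters,barkhausen} on the whole plane, in units with $\hbar=2m_{\rm eff}=1$:
\begin{align}
i\partial_t\psi&=(-\nabla^2+V+B)\psi,\label{gp}\\
\partial_tN&=p-(\gamma_{\rm r}+|\psi|^2)N,\label{res}\\
B&=g|\psi|^2+\tfrac12(\alpha+i)N-\tfrac i2\gamma_{\rm c}.\nonumber
\end{align}
The condensate field, reservoir density, and pump are rescaled with the condensation rate $R$ as $\psi=\sqrt R\,\Psi$, $N=Rn$, and $p=RP$. The polariton-polariton and polariton-reservoir interactions enter through $g=g_{\rm c}/R$ and $\alpha=2g_{\rm r}/R$. These two constants and the loss rates $\gamma_{\rm c}$, $\gamma_{\rm r}$ are arbitrary positive numbers.

The well has radius $a$ and half-width $w$. With $y=(r-a)/w$, we take $V=-U_0/w^2$ for $|y|<1$ and $V=0$ elsewhere, where $U_0>0$ is fixed. The transverse operator $h=-\partial_y^2-U_0\mathbf 1_{|y|<1}$ has normalized bound states $\phi_j$ with energies $-\kappa_j^2$. We write $\phi=\phi_0>0$ and $\kappa=\kappa_0$, and set $\kappa_j=0$ if there is no $j$th bound state. For $U_0<\pi^2/4$ the well has a single mode. Integrals are over $y$ unless stated otherwise.

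The pump is a fixed smooth function $p(y)\ge0$ of compact support. It is above threshold, $\int p\phi^2>\gamma_{\rm c}\gamma_{\rm r}$, and we assume that $\phi^2$ varies by at most a factor of 5 on its support. The latter holds for every pump confined to a single-mode well: there $\phi\propto\cos zy$ with $z=\sqrt{U_0}\cos z$, which forces $\cos z>1/2$.

The balance of gain and loss fixes a unique $\rho>0$ through
\begin{equation}
\Gamma=\gamma_{\rm r}+\rho\phi^2,\quad N_0=p/\Gamma,\quad \int N_0\phi^2=\gamma_{\rm c}.
\end{equation}
Let $\Gamma_-$ and $\Gamma_+$ be the minimum and maximum of $\Gamma$ on the support of $p$. The interaction energy and the reservoir response are
\begin{equation}
G=g\rho\int\phi^4,\qquad K(\lambda)=\rho\int\frac{N_0\phi^4}{\lambda+\Gamma}.
\end{equation}
For real $x$, write $1/K(ix)=X(x)+iY(x)$ and $\beta=Y/X$. For a flow with wave number $k$ and a modulation with wave number $Q\ne0$, put $\omega_B=|Q|(Q^2+2G)^{1/2}$. We show below that
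\begin{equation}
\omega=(\omega_B^2-\omega^2)\,Y(2|kQ|-\omega)\label{omega}
\end{equation}
has exactly one root with $|\omega|<\omega_B$. With this root we define
\begin{equation}
J(k,Q)=(\omega_B^2-\omega^2)\,X(2|kQ|-\omega)-\alpha Q^2.\label{J}
\end{equation}
Finally, let $S$ be the inverse of $h+\kappa^2$ on the orthogonal complement of $\phi$, with $S\phi=0$. Put $\eta_1=S(y\phi)$, $\eta_2=S(\phi^3)$, and
\begin{equation}
\sigma_1=-\int N_0\phi\eta_1,\qquad \sigma_2=\int N_0\phi\eta_2.
\end{equation}
These numbers measure the gain that a mode loses when it is pushed outwards by the centrifugal force ($\sigma_1$) or broadened by the repulsion of the condensate ($\sigma_2$).

\textit{Multistable currents} -- Fix any $a_0,k_0>0$. For small $w$, all $a\ge a_0$, and all integers $|m|\le k_0a$, we construct below a stationary solution $\psi=f(r)e^{im\theta-i\mu t}$ with $|f|^2\to\rho\phi^2$ as $w\to0$. We call it the current $m$. It is \emph{stable} if every initial state $(\psi,N)$ sufficiently close to it in the Sobolev norm $H^2(\mathbb R^2)$ converges to it exponentially, up to a constant phase. No symmetry is imposed on the perturbation. It is \emph{unstable} if the linearized equations have an exponentially growing mode.

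\textbf{Theorem 1.} \emph{Fix $a$ and $m$. For all sufficiently small $w$, the current $m$ is stable if}
\begin{align}
&\textstyle\int N_0\phi_j^2<\gamma_{\rm c}\quad\text{for all bound states } j\ge1,\tag{A}\\
&\sigma_1>0,\tag{B}\\
&J(m/a,q/a)>0\quad\text{for } q=1,2,\dots\tag{C}
\end{align}
\emph{If any one of these inequalities is strictly reversed, the current is unstable for all sufficiently small $w$.}

In the second result the well does not have to shrink as the number of currents grows. For $2G>\alpha K(0)$, define
\begin{equation}
k_c=\inf_x\frac{x+\alpha\beta(x)Q_x^2}{2Q_x},\quad
Q_x^2=\frac{2G-\alpha/X(x)}{\alpha^2\beta(x)^2-1},\label{kc}
\end{equation}
where $Q_x>0$ and the infimum is over $x>0$ with $\alpha\beta(x)>1$.

\textbf{Theorem 2.} \emph{Assume} (A), (B), $\sigma_2>0$, \emph{and $2G>\alpha K(0)$. Then}
\begin{equation}
\Gamma_-/\alpha\le k_c^2\le\max(3G,\,2\Gamma_+/\alpha).\label{bounds}
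\end{equation}
\emph{Given $0<k_1<k_c<k_2<k_0$, there are $w_0,a_1>0$ such that the following holds for each $w<w_0$. For every radius $a\ge a_0$, all currents with $|m|\le k_1a$ are stable. For every $a\ge a_1$, all currents with $k_2a\le|m|\le k_0a$ are unstable.}

The assumptions can be met for any material constants. Integrating the equations for $\eta_1$ and $\eta_2$ gives
\begin{align*}
\phi^2(\eta_1/\phi)'&=\int_y^\infty y'\phi(y')^2\,dy',\\
\phi^2(\eta_2/\phi)'&=-\int_0^y\phi^2\Big(\phi^2-\int\phi^4\Big)dy'.
\end{align*}
The first expression is positive, so the odd function $\eta_1$ has the sign of $y$. The second is negative for $y>0$, because the integrand changes sign once, from positive to negative, and has total integral zero. Since $\eta_2$ is even and orthogonal to $\phi$, it is positive on an interval $|y|<y_*$. Hence (A), (B), and $\sigma_2>0$ hold for any single-mode well pumped within $-\min(1,y_*)<y<0$. Moreover $K(0)<\gamma_{\rm c}$, while $\rho\sim\int p/\gamma_{\rm c}$ at high intensity. Thus $2G>\alpha K(0)$ holds for a strong enough pump. This last condition extends the known criterion for a homogeneous condensate at rest~\cite{smirnov}.

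With the material constants of Ref.~\cite{barkhausen}, Eq.~(\ref{bounds}) gives $k_c>(m_{\rm eff}R\gamma_{\rm r}/g_{\rm r})^{1/2}>0.33\,\mu{\rm m}^{-1}$. One sufficiently narrow cross section and one pump profile then support at least $2\lfloor0.33\,a/\mu{\rm m}\rfloor+1$ stable currents for every $a\ge a_0$. Any prescribed number can also be reached at a fixed radius. Indeed, for $2G>\alpha K(0)$ we show that (C) holds if $m^2/a^2$ is below the lower bound in Eq.~(\ref{bounds}), and fails if it is above the upper bound. For narrow wells the largest stable charge therefore grows as the square root of the pump intensity.

Condition (B) is a purely 2D effect. The profiles $p(y)$ and $p(-y)$ have the same $\rho$, $G$, and $K$, and hence the same 1D reduction, but opposite $\sigma_1$. Reflecting a pump that satisfies (A)--(C) about the center line of the well thus destabilizes the current, even for $m=0$.

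For comparison, the flat profile of Ref.~\cite{li} corresponds to constant $\Gamma$, $G=g(\Gamma-\gamma_{\rm r})$, and $K=\gamma_{\rm c}(\Gamma-\gamma_{\rm r})/(\lambda+\Gamma)$. Then $J>0$ becomes
\begin{equation*}
4k^2<[Q^2+2G-\alpha K(0)]\,[1+\Gamma/(\alpha Q^2)]^2 .
\end{equation*}
For $a=6\,\mu$m and $\Gamma=1.2\gamma_{\rm r}$, as in Ref.~\cite{barkhausen}, this reads $|m|<\frac12(q^2-0.15)^{1/2}(1+4.9/q^2)$. The minimum is about $2.2$, at $q=2$, which matches the stable charges reported there. This is only a consistency check, since the broad pump of Ref.~\cite{barkhausen} is outside our assumptions.

\textit{Dispersion relation} -- We now turn to the proofs. First, we locate the zeros of
\begin{equation}
D=s^2+\omega_B^2+(s-\alpha Q^2)K(\lambda),\quad s=\lambda+2ikQ,\label{D}
\end{equation}
which will govern all perturbations of bounded frequency. For $\Re\lambda\ge0$ we have $\Re K>0$. At $Q=0$, the only zero of $D=\lambda(\lambda+K)$ in this half-plane is therefore the simple zero $\lambda=0$.

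The function $X$ is even and $Y$ is odd, and for $x\ge0$
\begin{equation}
X\ge\frac1{K(0)},\qquad \frac{x}{\Gamma_+}\le\beta\le\frac{x}{\Gamma_-},\qquad Y'>0.\label{XY}
\end{equation}
The first bound is the Cauchy-Schwarz inequality $|K(ix)|^2\le K(0)\Re K(ix)$. The second follows from $\beta=-\Im K/\Re K$. For the third, note that $Y'=\Re(-K'/K^2)$. The arguments of the numbers $(\Gamma+ix)^{-1}$ lie in an interval of length at most $\arctan[(\Gamma_+-\Gamma_-)/(2\sqrt{\Gamma_+\Gamma_-})]$, which is below $\pi/4$ because $\Gamma_+\le5\Gamma_-$. The arguments of $-K'$ and $K^2$ both lie in the doubled interval, so their quotient has positive real part.

Let $Q\ne0$. By complex conjugation we may assume $kQ\ge0$. On the imaginary axis, $s=i\omega$,
\begin{align*}
\Re(D/K)&=(\omega_B^2-\omega^2)X(\omega-2kQ)-\alpha Q^2,\\
\frac{\Im(D/K)}{\omega_B^2-\omega^2}&=Y(\omega-2kQ)+\frac{\omega}{\omega_B^2-\omega^2}.
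\end{align*}
The last expression increases from $-\infty$ to $\infty$ on each of the three intervals separated by $\pm\omega_B$, and $\Im(D/K)\neq0$ at $\pm\omega_B$. So $D/K$ crosses the real axis exactly three times. The outer crossings are at negative values. The middle one is the root of Eq.~(\ref{omega}), where $D/K=J$. The argument of $D/K$ thus increases by $3\pi$ if $J>0$, and by $\pi$ if $J<0$. At infinity, $D/K$ is asymptotic to a positive multiple of $\lambda^3$. By the argument principle, $D$ has no zero with $\Re\lambda\ge0$ if $J>0$, and one zero with $\Re\lambda>0$ if $J<0$.

The middle root obeys $0\le\omega\le2|kQ|$. Hence $J>0$ for $Q^2>4k^2+\alpha K(0)-2G$, so that (C) is a finite test.

For $kQ\ne0$, put $x=2|kQ|-\omega>0$. Then $J=\omega/\beta(x)-\alpha Q^2$, and $\omega$ is the positive root of $\omega^2+\omega/Y(x)=\omega_B^2$. Inserting $\alpha Q^2\beta$ for $\omega$ on the left side shows that $J$ has the sign of
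\begin{equation}
2G-\alpha/X(x)-Q^2[\alpha^2\beta(x)^2-1].\label{sign}
\end{equation}
Now let $2G>\alpha K(0)$. Then $J(0,Q)>0$, and $2G>\alpha/X$ by Eq.~(\ref{XY}). A zero of $J$ requires $\alpha\beta>1$, $|Q|=Q_x$, and $2|k|Q_x=x+\alpha\beta Q_x^2$. By continuity, $J>0$ for all $Q\neq0$ if $|k|<k_c$.

If $|k|>k_c$, choose $x$ for which the quotient in Eq.~(\ref{kc}) is below $|k|$, and increase $Q$ from $Q_x$ at fixed $x$. Expression~(\ref{sign}) becomes negative, while $(x+\omega)/(2Q)$ tends continuously to infinity and so passes through $|k|$. Thus $J(k,Q)<0$ for some $Q$.

The quotient in Eq.~(\ref{kc}) is at least $(\alpha\beta x)^{1/2}$, and $\alpha\beta>1$ implies $x>\Gamma_-/\alpha$. This gives the lower bound in Eq.~(\ref{bounds}). If $k^2\ge\max(3G,2\Gamma_+/\alpha)$, take $Q=|k|$, which corresponds to $q=|m|$. Then $\omega<k^2+G$ and $x>k^2-G$, so $\alpha Q^2\beta>2(k^2-G)\ge k^2+G>\omega$. Hence $J<0$, which gives the upper bound.

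\textit{Stationary solutions} -- From here on, limits are taken along an arbitrary sequence with $w\to0$, $a\ge a_0$, and $|m|\le k_0a$. We pass to subsequences freely, and $c,C$ denote positive constants that do not change along the sequence. For a radial function $u$, put $\tilde u=(r/a)^{1/2}u$ and $\|u\|^2=\int|\tilde u|^2$.

Let $H_\ell$ be the restriction of $H=-\nabla^2+V$ to angular momentum $\ell$. Acting on $\tilde u$,
\begin{equation}
w^2H_\ell=h+W+\frac{w^2\ell^2}{a^2}-\frac{w^2}{4r^2},
\end{equation}
where $W=w^2\ell^2(r^{-2}-a^{-2})$. The centrifugal force is $F=2\ell^2w^3/a^3$. On the interval $I=\{|y|\le3a/(4w)\}$ we have $W=-Fy+O(Fwy^2)$, $|W|\le CF|y|$, and $W'=-F(a/r)^3$.

Let $d=[(\kappa^2-\kappa_1^2)/2]^{1/2}$ and $|\ell|\le da/w$, so that $F=O(w)$. Then the lowest eigenvalue of $H_\ell$ is simple and is separated from the rest of the spectrum by $c/w^2$. It and its normalized eigenfunction satisfy
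\begin{equation}
\begin{aligned}
E_\ell&=-\frac{\kappa^2}{w^2}+\frac{\ell^2-1/4}{a^2}+O(w+F/w),\\
\tilde\Phi_\ell&=\phi+F\eta_1+O(w^3+wF).
\end{aligned}\label{modes}
\end{equation}
To see this, take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|r-a|<a/4$ and $\chi_1=0$ for $|r-a|>a/2$. The IMS localization formula~\cite{cycon} gives $\langle u,H_\ell u\rangle\ge w^{-2}\langle\chi_1\tilde u,h\chi_1\tilde u\rangle-C\|u\|^2$. By the min-max principle, the $j$th level of $H_\ell$ is at least $-\kappa_j^2/w^2-C$. On the other hand, $\chi_1(\phi+F\eta_1)$ solves the eigenvalue equation of $w^2H_\ell$ with an error $O(w^3+wF)$. The spectral theorem now yields the claims. For fixed $a$ and $\ell$, the trial functions $\chi_1\phi_j$ likewise give simple excited levels with gaps $c/w^2$ and eigenfunctions tending to $\phi_j$.

On the complement of $\Phi_m$, the inverse of $H_m-E_m$ is $O(w^2)$ also in the norm $\|\cdot\|+\|\cdot\|_\infty$. Indeed, if $(H_m-E_m)\xi=b$ and $\xi\perp\Phi_m$, then $\|\xi\|\le Cw^2\|b\|$. The radial equation bounds $\tilde\xi''$ in $L^2(-1,1)$, so $|\xi|\le Cw^2\|b\|$ in the well. The maximum principle for $-\nabla^2+|E_m|$ then gives $\|\xi\|_\infty\le\|b-V\xi\|_\infty/|E_m|$. The same argument shows that $\|\Phi_m\|_\infty\le C$.

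A current solves $(H_m-\mu+B)f=0$ with $N=p/(\gamma_{\rm r}+|f|^2)$. Write $f=\sqrt{\rho'}(\Phi_m+\xi)$ with $\xi\perp\Phi_m$. For $\rho'$ near $\rho$ and bounded $\mu-E_m$, the contraction principle solves the equation orthogonal to $\Phi_m$. The solution $\xi$ and its derivatives in these two parameters are $O(w^2)$. The remaining equation converges, with its first derivatives, to
\begin{equation*}
\mu-E_m=g\rho'\!\int\!\phi^4+\frac{\alpha+i}2\int\frac{p\phi^2}{\gamma_{\rm r}+\rho'\phi^2}-\frac{i\gamma_{\rm c}}2 .
\end{equation*}
The imaginary part has a simple zero at $\rho'=\rho$, and the real part fixes $\mu$. The implicit function theorem gives the current, which is locally unique up to its phase. It is uniformly bounded, and $f\to\sqrt\rho\,\phi$, $N\to N_0$ locally uniformly in $y$.

Let $B_0$ be the limit of $B$. The equation for $\xi$ shows that $\tilde\xi/w^2\to-S(B_0\phi)$ weakly. The exact balance $\int N|\tilde f|^2=\gamma_{\rm c}\|f\|^2$ and $\tilde\Phi_m=\phi+O(w^3)$ therefore give
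\begin{equation}
\gamma_{\rm c}=\int N\phi^2-2w^2\Re\langle N_0\phi,SB_0\phi\rangle+o(w^2).\label{clamp}
\end{equation}

\textit{Growing modes} -- We perturb $f$ by $ue^{iq\theta+\lambda t}+v^*e^{-iq\theta+\lambda^*t}$ and $N$ by $\nu e^{iq\theta+\lambda t}+{\rm c.c.}$ The linearized equations are
\begin{gather}
\begin{split}
(H_{m+q}-\mu-i\lambda+B+g|f|^2)u\qquad&\\
+\,gf^2v+\tfrac12(\alpha+i)f\nu&=0,
\end{split}\label{u}\\
\begin{split}
(H_{m-q}-\mu+i\lambda+B^*+g|f|^2)v\qquad&\\
+\,gf^{*2}u+\tfrac12(\alpha-i)f^*\nu&=0,
\end{split}\label{v}\\
(\lambda+\gamma_{\rm r}+|f|^2)\nu+N(f^*u+fv)=0.\label{nu}
\end{gather}
They are invariant under $(u,v,\nu,q,\lambda)\to(v^*,u^*,\nu^*,-q,\lambda^*)$. The global phase provides the eigenvalue $\lambda=0$ at $q=0$.

Put $k=m/a$ and $Q=q/a$. Suppose that $Q$ and $\lambda$ are bounded, with $\Re\lambda>-\gamma_{\rm r}/2$. We eliminate $\nu$ and the parts of $u,v$ orthogonal to $\Phi_{m\pm q}$, which are of relative size $O(w^2)$. What remains is an analytic $2\times2$ matrix (the Schur complement). The zeros of its determinant are the eigenvalues, with their algebraic multiplicities. By Eq.~(\ref{modes}) it converges uniformly to
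\begin{equation*}
\begin{pmatrix}Q^2-is+b_+&b_+\\ b_-&Q^2+is+b_-\end{pmatrix},
\end{equation*}
where $b_\pm=G-(\alpha\pm i)K/2$. The determinant of this matrix is $D$. By Hurwitz's theorem, $J<0$ implies instability. This proves the claim for reversed (C). It also proves the instability in Theorem 2, because $q/a$ can approach any real number as $a\to\infty$.

Next, fix $a$ and $m$. Let $\Phi$ be one of the normalized eigenfunctions of $H_\ell$ found above, with eigenvalue $E\ge\mu+c/w^2$. Take $q=\ell-m$ and $i\lambda=E-\mu+z$ with bounded $z$. Then $v$, $\nu$, and the part of $u$ orthogonal to $\Phi$ can all be eliminated, which leaves $z=\langle\Phi,(B+g|f|^2)\Phi\rangle+O(w^2)$. By Rouch\'e's theorem there is an eigenvalue with
\begin{equation}
2\Re\lambda=\int N\tilde\Phi^2-\gamma_{\rm c}+O(w^2).
\end{equation}
If (A) is reversed, an excited radial mode makes this positive, as in the usual theory of mode competition~\cite{saltykova}. If $\sigma_1<0$, take $\Phi=\Phi_\ell$ with $\ell=\lfloor da/w\rfloor$. Equations (\ref{modes}) and (\ref{clamp}) give
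\begin{equation}
\Re\lambda=2|\sigma_1|d^2w/a+o(w)>0.\label{rate}
\end{equation}
This completes the proof of all instability statements.

\textit{High frequencies} -- Now assume the stability conditions of either theorem. We claim that, for small $w$, the phase mode is simple and is the only eigenvalue with $\Re\lambda\ge0$. Suppose that there is another one along a sequence. All terms in Eqs.~(\ref{u})--(\ref{nu}) other than $\lambda$ and the self-adjoint $H_{m\pm q}-\mu$ are bounded, so $\Re\lambda\le C$. By symmetry we may take $\Omega=-\Im\lambda\ge0$. We first exclude $\Omega\to\infty$, in four steps.

(i) The mode needs excess gain. Since $H_{m-q}-\mu\ge E_0-\mu\ge-C$, Eqs.~(\ref{v}) and (\ref{nu}) allow us to normalize $\|u\|=1$, and they give $v=O(\Omega^{-1})$ and $\nu=-iNf^*u/\Omega+O(\Omega^{-2})$. Take the inner products of Eq.~(\ref{u}) with $u$ and of Eq.~(\ref{v}) with $v$, and add the imaginary parts. The terms with $g$ cancel, and
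\begin{equation*}
2\Re\lambda=\int N\Big(1-\frac{\alpha|f|^2}{\Omega}\Big)|\tilde u|^2-\gamma_{\rm c}+O(\Omega^{-2}).
\end{equation*}
The term in $\alpha/\Omega$ is the asymmetric gain known from semiconductor lasers~\cite{bogatov}. As $|f|^2\ge c$ on the support of $N$,
\begin{equation}
\int N|\tilde u|^2\ge\gamma_{\rm c}+c/\Omega.\label{need}
\end{equation}
With $\ell=m+q$ and $\zeta=w^2(\mu+\Omega-\ell^2/a^2)$, Eq.~(\ref{u}) reads on $I$
\begin{gather}
(h+W-\zeta)\tilde u=-w^2b,\label{local}\\
b=\Big(B+g|f|^2-i\Re\lambda-\frac1{4r^2}\Big)\tilde u+O(\Omega^{-1}),\nonumber
\end{gather}
and $b$ is bounded in $L^2(I)$.

(ii) The mode approaches $\phi$. Suppose first that $\Lambda=F+|\zeta|\to\infty$. With $T=\zeta-W$, the function $b_1=\tilde u''+T\tilde u$ is bounded in $L^2(I)$. Locally in $C^1$ we have $T/\Lambda\to T_\infty=\zeta_\infty+F_\infty y$, where $F_\infty\ge0$ and $F_\infty+|\zeta_\infty|=1$. Let $M$ be the limit of the measures $|\tilde u|^2dy$, tested against functions of compact support. Its mass is at most one, and $M\ne0$ by Eq.~(\ref{need}).

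For a real test function $\chi$, integration by parts gives $\int\chi|\tilde u'|^2=\int\chi T|\tilde u|^2+O(1)$. Hence $|\tilde u'|^2dy/\Lambda\to T_\infty M\ge0$. Dividing the identity
\begin{equation*}
(|\tilde u'|^2+T|\tilde u|^2)'=T'|\tilde u|^2+2\Re(b_1^*\tilde u')
\end{equation*}
by $\Lambda$ gives $2(T_\infty M)'=F_\infty M\ge0$ in the limit. So $T_\infty M$ is a nonnegative nondecreasing function. If it were nonzero, then $M\ge c\,dy/y$ for large $y$, and the mass would be infinite. Thus $T_\infty M=0$. This implies $F_\infty M=\zeta_\infty M=0$, contrary to $M\neq0$.

Therefore $F$ and $\zeta$ are bounded, and we may assume that they converge. By Eqs.~(\ref{need}) and (\ref{local}), $\tilde u$ converges locally uniformly to a nonzero $L^2$ solution of $(h-Fy-\zeta)\tilde u=0$ with the limiting $F$ and $\zeta$. For $F>0$ there is none, because Airy functions on $y>1$ decay only as $y^{-1/4}$. The limit is thus a multiple of a bound state, of norm at most one. By (A) and Eq.~(\ref{need}), it is $\phi$ up to a phase. Hence $F\to0$, $\zeta\to-\kappa^2$, and, after fixing the phase, $\tilde u\to\phi$ in $L^2$.

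(iii) The centrifugal force costs gain. Let $L=\min[F^{-2/3},a/(4w)]$, which tends to infinity, and let $W_L=W\mathbf 1_{|y|\le2L}$. Then $\|W_L\|_\infty\le CF^{1/3}$ and $(h+W_L+\kappa^2)(\phi+F\eta_1)=o(F)$. The ground state of $h+W_L$ is therefore $\phi_F=\phi+F\eta_1+o(F)$, and
\begin{equation}
\int N\phi_F^2=\int N\phi^2-2\sigma_1F+o(F).\label{tilt}
\end{equation}
Take a smooth cutoff $0\le\chi\le1$ on the scale $L$, equal to one for $|y|\le L$ and zero for $|y|\ge2L$. Put $\tau^2=\int(1-\chi^2)|\tilde u|^2$. Write $\chi\tilde u=c_0\phi_F+\xi$ with $\xi\perp\phi_F$, where the phase of $u$ is chosen so that $c_0\ge0$. Then
\begin{equation}
(h+W_L-\zeta)\chi\tilde u=-w^2\chi b+e,\label{cut}
\end{equation}
with $e=-2\chi'\tilde u'-\chi''\tilde u$. Projecting off $\phi_F$ gives $\|\xi\|\le C(w^2+\|e\|)$, with norms in $L^2(dy)$.

The norm of $\tilde u$ on $|y|>L/2$ is at most $\tau+\|\xi\|+C/L$. On $L/2<|y|<3L$, Eq.~(\ref{local}) bounds $\tilde u''$, and hence $\tilde u'$, by $C$ times this norm plus $Cw^2$. Thus $\|e\|\le C(\tau+\|\xi\|+L^{-1}+w^2)/L$, and
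\begin{equation}
\|\xi\|+\|e\|\le C(w^2+\tau/L+L^{-2}).\label{xi}
\end{equation}
Since $c_0^2\le1-\tau^2$ and $\chi=1$ on the support of $N$,
\begin{equation}
\begin{split}
\int N|\tilde u|^2\le{}&(1-\tau^2)\int N\phi_F^2\\
&+2c_0\Re\langle N\phi_F,\xi\rangle+C\|\xi\|^2.
\end{split}\label{have}
\end{equation}
Combining this with Eqs.~(\ref{clamp}), (\ref{need}), (\ref{tilt}), (\ref{xi}) and with $\sigma_1>0$ yields
\begin{equation*}
c/\Omega+\sigma_1F+\gamma_{\rm c}\tau^2/2\le C(w^2+\tau/L+L^{-2}).
\end{equation*}
We absorb $\tau/L$ by Young's inequality and use $L^{-2}\le F^{4/3}+Cw^2$. The result is
\begin{equation}
\Omega^{-1}+F+\tau^2+L^{-2}=O(w^2).\label{small}
\end{equation}
For fixed $a$ this is already a contradiction. In that case $w^2\ell^2/a^2=Fa/(2w)\to0$, and both $\zeta$ and $w^2\mu$ tend to $-\kappa^2$. Hence $w^2\Omega\to0$, whereas Eq.~(\ref{small}) requires $w^2\Omega\ge c$.

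(iv) For arbitrary radii, the repulsion costs gain. By Eqs.~(\ref{xi}) and (\ref{small}), $\xi$ and $e$ are $O(w^2)$. As $e$ is supported in $|y|\ge L$, $e/w^2$ tends weakly to zero. Moreover, $\chi b\to(B_0+g\rho\phi^2+{\rm const})\phi$ in $L^2$, and the inverse of $h+W_L-\zeta$ on the complement of $\phi_F$ tends to $S$ in norm. Equation~(\ref{cut}) thus gives $\xi/w^2\to-S(B_0\phi)-g\rho\eta_2$ weakly. We insert this in Eq.~(\ref{have}) and use Eqs.~(\ref{clamp}) and (\ref{tilt}). The terms with $B_0$ cancel, which leaves
\begin{equation*}
\int N|\tilde u|^2\le\gamma_{\rm c}-2g\rho\sigma_2w^2+o(w^2).
\end{equation*}
For $\sigma_2>0$ this contradicts Eq.~(\ref{need}).

\textit{Low frequencies} -- It remains to treat bounded $\lambda$. Since $H_\ell$ increases with $|\ell|$, Eq.~(\ref{modes}) shows that the bottom of the spectrum of $H_{m\pm q}-\mu$ diverges if $|Q|\to\infty$. This would force $u=v=\nu=0$. So $Q$ is bounded, and the limit of $(\lambda,k,Q)$ is a zero of $D$. By (C), or by $|k|\le k_1<k_c$, it follows that $Q\to0$ and $\lambda\to0$. For $q=0$, Hurwitz's theorem allows only one simple eigenvalue near zero, which is the phase mode. For fixed $a$ this proves the claim.

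In Theorem 2 we must also exclude $q\ne0$ with $Q\to0$, so that $1/a\le|Q|\to0$. We have $H_{m\pm q}=H_m+(Q^2\pm2kQ)a^2/r^2$. Consider the auxiliary problem in which $a^2/r^2$ is replaced here by $\min(a^2/r^2,16)$. It is analytic in complex $Q$. Its reduction to $\Phi_m$ has a determinant $\hat D(\lambda,Q)$ that converges to $D$ uniformly near $(0,0)$. Hence $\hat D$ has a single small zero $\hat\lambda(Q)$, which is analytic and converges uniformly to the small zero of $D$. By Eq.~(\ref{D}), the latter is
\begin{equation*}
-2ikQ-[2G/K(0)-\alpha]Q^2+O(Q^3).
\end{equation*}
Phase invariance gives $\hat\lambda(0)=0$, and the symmetry of Eqs.~(\ref{u})--(\ref{nu}) makes $\Re\hat\lambda$ even for real $Q$. By Cauchy's estimates, $\Re\hat\lambda(Q)\le-cQ^2$ for small real $Q$.

Now normalize the true eigenfunction $U=(u,v)$. For $r<3a/4$ we have $V=0$, and $-\mu\ge c/w^2$ dominates the bounded terms. Testing the equations with $\chi^2U$, for a radial cutoff $\chi$ supported there, gives
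\begin{equation*}
\|\partial_r(\chi U)\|+\|\chi U\|/w\le C\|U\partial_r\chi\|.
\end{equation*}
Three iterations with nested cutoffs on the scale $a$ show that $U$ and $\partial_rU$ have norm $O(a^{-3})$ on $r<a/2$. Cutting $U$ off between $r=a/4$ and $a/2$ therefore gives a solution of the auxiliary problem with error $O(a^{-3})=O(|Q|^3)$ and norm tending to one. The reduction then gives $\hat D(\lambda,Q)=O(|Q|^3)$. Since $|\partial_\lambda\hat D|\ge c$, we obtain $\lambda=\hat\lambda(Q)+O(|Q|^3)$ and so $\Re\lambda<0$. This contradiction proves the claim.

\textit{Nonlinear stability} -- Finally, fix $w$, $a$, and $m$, and remove the factor $e^{-i\mu t}$. The space $H^2(\mathbb R^2)$ is the domain of $H$ and is an algebra, so Eqs.~(\ref{gp}) and (\ref{res}) define a smooth local flow on $H^2\times H^2$. The linearization consists of two parts. One is the decoupled evolution, $e^{-i(H-\mu)t-\gamma_{\rm c}t/2}$ and $e^{-(\gamma_{\rm r}+|f|^2)t}$, which decays exponentially. The other consists of couplings with coefficients in $H^2$. We show that these change the evolution over a time $t$ only by a compact operator. By density, we may take the coefficients to be smooth and of compact support.

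The local smoothing estimate~\cite{constantin} states that $u\mapsto\chi e^{it'\nabla^2}u$ is bounded from $L^2$ to $L^2([0,t];H^{1/2})$ for every test function $\chi$. Duhamel's formula extends it to bounded $V$. The time derivative is bounded in $H^{-2}$, so the Aubin-Lions lemma makes $\mathcal A:u\mapsto\chi e^{-iHt'}u$ compact from $L^2$ to $L^2([0,t]\times\mathbb R^2)$.

Let the initial perturbation $(\delta\psi,\delta N)$ tend weakly to zero. The coupling term $Z$ in the condensate equation has fixed compact support, and $Z$ and $HZ$ tend weakly to zero in $L^2([0,t]\times\mathbb R^2)$. By compactness of $\mathcal A^*$, the Duhamel integral of $Z$ tends to zero in $H^2$ at each time, and hence also in mean square over time. Next apply $\mathcal A$ to $\delta\psi$ and $H\delta\psi$. By elliptic regularity, the freely evolving part tends to zero in $L^2([0,t];H^2_{\rm loc})$. The Duhamel integral in the reservoir equation therefore also tends to zero in $H^2$. This proves compactness.

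The linearized semigroup is thus quasi-compact. Such a semigroup decays exponentially on an invariant complement of the generalized eigenspaces with $\Re\lambda\ge0$, and these have finite total dimension~\cite{engel}. They split according to $q$, so by the claim above they consist of the phase mode alone.

Choose $t$ such that the linearized evolution has norm at most $1/4$ on this complement. After a phase rotation, any nearby state differs from the current by an element $\delta$ of the complement. Nonlinear evolution over the time $t$, followed by a phase rotation of size $O(\|\delta\|^2)$, gives a new element of the complement of norm at most $\|\delta\|/4+C\|\delta\|^2\le\|\delta\|/2$. On iteration the deviations decay geometrically and the phase corrections are summable. This proves Theorems 1 and 2.

To conclude, a single ring-shaped well can hold arbitrarily many nonlinearly stable polariton currents. In narrow wells the maximal charge is set by the reservoir response, and the gain must be weighted towards the inner edge. The results have some limits. The proof gives no numerical value for the required width, and it leaves open the borderline case $\sigma_1=0$, which includes symmetric pumps. The growth rate~(\ref{rate}) is small, so energy relaxation, which the model omits, may compete with it. Reversing (A) makes an excited radial mode grow, as is needed for the oscillating and rotating states of Ref.~\cite{barkhausen}, but we have not proved that those states exist or are stable.

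\end{document}
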